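# Exponential ergodicity of switching diffusions: a stationary criterion and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved Wasserstein convergence for diffusions with Markovian switching, assuming a matrix inequality and a moment bound. Later contraction criteria for state-dependent switching control the worst case over all positions. We show that, given a Lyapunov function, it suffices that the mean contraction exponent be negative under one invariant measure. The regimes may be countable, the rates state-dependent and unbounded, and the noise degenerate. Shao's theorem then extends to state-dependent rates, without the moment assumption and in a stronger metric. For Markovian switching we also determine the optimal rate of convergence in Wasserstein distances of every order.

## 1. Setting and previous results

### 1.1 The process

Let $(E,d)$ be a complete separable metric space with base point $o$, and let $S$ be finite or countable. For each $i\in S$, let $(\mathbf P^i_x)_{x\in E}$ be a Markov family with continuous paths and semigroup $P^i_t$. The switching rates $q_{ij}(x)\ge0$, $i\ne j$, and their sums $q_i(x)=\sum_{j\neq i}q_{ij}(x)$ are finite and continuous. Write $Q(x)$ for the rate matrix.

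The process $Z=(X,\Lambda)$ is built piece by piece. From $(x,i)$, draw a path $w\sim\mathbf P^i_x$ and an independent Poisson measure $N$ on $(0,\infty)\times S\times(0,\infty)$ with intensity $dt\otimes\text{counting}\otimes du$. Follow $(w_t,i)$ until the first atom $(t,j,u)$ with $j\ne i$ and $u\le q_{ij}(w_t)$. Then start a new piece from $(w_t,j)$. We assume that jumps do not accumulate, and write $P_t$ for the semigroup of $Z$.

For $z=(x,i)$ and $z'=(y,j)$, put $D(z,z')=1_{i\ne j}+d(x,y)$. For a continuous cost $\ell\geq 0$, let $W_\ell(\mu,\mu')$ be the infimum of $\int\ell$ over all couplings. We write

$$\mathcal T_r=W_\ell\quad\text{for}\quad \ell(z,z')=1_{i\ne j}+d(x,y)^r,\qquad r>0 .$$

We use freely that $W_\ell$ is jointly convex under mixtures [V, Theorem 4.8]. Constants $C$ and $C_T$ may change from line to line.

By the **diffusion setting** we mean the following special case:

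- $S$ is finite, $E=\mathbb R^n$ and $d(x,y)=\rho(|x-y|)$. Here $\rho$ is continuous, concave, strictly increasing and unbounded, with $\rho(0)=0$.
- $dX_t=b(X_t,\Lambda_t)dt+\sigma(X_t,\Lambda_t)dB_t$, with globally Lipschitz coefficients.
- The rates are bounded and globally Hölder, and every $Q(x)$ is irreducible.

The two assumptions of Shao [S1] are the following.

**(A1)** There are couplings $\Pi^i_{x,y}$ of $\mathbf P^i_x$ and $\mathbf P^i_y$, measurable in $(x,y)$, under which $e^{-\beta_it}d(w_t,w'_t)$ is a supermartingale in the filtration of the pair. Moreover $\sup_i\beta_i<\infty$.

**(A2)** $\mathbb E_{(x,i)}\rho(|X_t|)\le C(1+e^{-\gamma t}\rho(|x|))$ for some $\gamma>0$.

Shao writes (A1) as $\tilde L^{(i)}\rho\le\beta_i\rho$ for a coupling operator. Itô's formula for the coupled diffusion gives the form above.

### 1.2 Previous results

**Constant rates.** For finite $S$, let $\pi$ be the invariant law of $Q$, and set

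$$\lambda_Q=-\max\operatorname{Re}\big(\operatorname{spec}Q\setminus\{0\}\big),\qquad \eta_p=-\max\operatorname{Re}\operatorname{spec}(Q+p\operatorname{diag}\beta).$$

The main theorem of [S1] (Theorem 3.1) assumes (A1), (A2), and a vector $\xi\gg0$ with $(Q+\operatorname{diag}\beta)\xi\ll0$. It gives convergence in $W_{\sqrt D}$ with an exponent at most $\min(\eta_1,\lambda_Q)/4$.

For switched flows, the coupling of Benaïm, Le Borgne, Malrieu and Zitt [BLMZ, Theorem 1.10] gives the exponent $\eta_p/(1+s\eta_p/\theta)$ for $\mathcal T_p$. Here $s>1$, and $\theta\le\lambda_Q$ is a coalescence rate. Related bounds appear in [BGM, LS]. The qualitative criterion $\pi(\beta)<0$ is in [BLMZ, CH, S1]. Countable chains with bounded rates and a uniform coupling condition are treated in [S1] and, for path-dependent equations, by Li and Shao [LiS].

**State-dependent rates.** Cloez and Hairer [CH] treat finite $S$ and bounded Lipschitz rates by comparison with a worst-case chain. Comparison methods are developed further in [S2, S3]. Zhu and Zhang [ZZ] give conditions for contraction with prefactor one. The on–off criterion of [CH] and the conditions of [ZZ] both imply that, for some $u\in\mathbb R^S$ and $c>0$,

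$$\beta_i+(Q(x)u)_i\le-c\qquad\text{for all }x,i. \tag{P}$$

Tong and Majda [TM] allow unbounded rates on finitely many regimes. They assume a Lyapunov function and contraction on average, a bound of the type

$$\sup_z\mathbb E_z\exp\Big(p\int_0^t\beta_{\Lambda_s}ds\Big)\le Ce^{-\eta t}\qquad\text{for some }p,\eta>0. \tag{U}$$

For finite $S$, (P) implies (U). Infinitely many regimes with contracting flows are treated in [MT]. Total variation results, such as [C], use a minorization condition, which can fail here (Example 2).

## 2. Results

### 2.1 A stationary criterion

Fix measurable couplings $\Pi^i_{x,y}$. The **shadow process** $(X,Y,\Lambda)$ started from $(x,y,i)$ is built like $Z$, except that each piece uses a pair $(w,w')\sim\Pi^i_{x,y}$. The jumps are decided by $w$ and $N$ alone. Thus $(X,\Lambda)$ is the true process, and $Y$ is forced to follow its regimes. Put $d_t=d(X_t,Y_t)$.

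A **gauge** is a family of real measurable functionals $a_t(\omega)$ of the regime path $\omega|_{[0,t]}$, continuous in $t$, with two properties. First, for some $B\ge0$,

$$a_{s+t}\le a_s+a_t\circ\theta_s,\qquad a_t\le Bt,$$

where $\theta_s$ is the shift. Second, for every starting point of the shadow process,

$$M:=\sup_{t\ge0}e^{-a_t(\Lambda)}d_t\quad\text{satisfies}\quad \mathbb P(M\ge r)\le d(x,y)/r,\quad r>0. \tag{1}$$

The exponent of an invariant probability measure $\nu$ is

$$\chi(\nu)=\inf_{t>0}t^{-1}\mathbb E_\nu a_t(\Lambda).$$

Under (A1), $e^{-\int_0^t\beta_{\Lambda_s}ds}d_t$ is a continuous nonnegative supermartingale, by optional stopping on each piece and Fatou's lemma. The maximal inequality then shows that

$$a_t=\int_0^t\beta_{\omega_s}ds\quad\text{is a gauge, with}\quad\chi(\nu)=\nu(\beta):=\sum_i\beta_i\,\nu(E\times\{i\}).$$

Other gauges can be sharper. Consider $dX=(A_\Lambda X+c_\Lambda)dt+\sigma_\Lambda dB$ with $\sup_i\|A_i\|<\infty$ and synchronous coupling. If $\Phi_t(\omega)$ is the fundamental matrix, then $a_t=\log\|\Phi_t\|$ is a gauge, and $\chi(\nu)$ is the top Lyapunov exponent.

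**Theorem A.** *Suppose there is a gauge, and that the following hold.*

- **(L)** *There is a continuous $V:E\times S\to[1,\infty)$ with compact sublevel sets such that $P_tV\le A(1+e^{-\gamma t}V)$ for all $t$, with $A\geq1$ and $\gamma>0$.*
- **(R)** *For some $K$ and $\alpha\in(0,1]$, we have $\sum_{j\ne i}|q_{ij}(x)-q_{ij}(y)|\le KV(x,i)\,d(x,y)^\alpha$ whenever $d(x,y)\le1$.*
- **(I)** *Every $Q(x)$ is irreducible.*

*Then invariant probability measures exist. If **one** of them has $\chi<0$, then it is the only one. Calling it $\nu$, there are $C,\lambda>0$ such that*

$$W_{1\wedge D}(\delta_zP_t,\nu)\le CV(z)^{1/2}e^{-\lambda t}\qquad\text{for all }z,t. \tag{2}$$

*If in addition $d(x,o)^s\le CV(x,i)$, then for every $r\in(0,s)$ there are $C_r,\lambda_r>0$ such that*

$$\mathcal T_r(\delta_zP_t,\nu)\le C_rV(z)^{r/s}e^{-\lambda_rt}. \tag{3}$$

By Jensen's inequality, (U) implies $\nu(\beta)<0$ for every invariant $\nu$. Example 1 shows that the converse fails. In that example our criterion is necessary as well as sufficient.

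The constant $\lambda$ is not explicit. We also require compact sublevel sets and continuous paths, which [CH] does not; both hold in the diffusion setting.

**Theorem B.** *In the diffusion setting, with state-dependent rates, assume (A1). Consider the estimate*

$$W_D(\delta_{(x,i)}P_t,\nu)\le C(1+\rho(|x|))e^{-\lambda t}\qquad\text{for all }x,i,t,\text{ with some }\lambda>0. \tag{4}$$

1. *Let $\nu$ be an invariant probability measure with $\nu(\beta)<0$. Then (4) holds if and only if (A2) holds.*
2. *Suppose $\xi\gg0$, $\eta>0$, and $(Q(x)+\operatorname{diag}\beta)\xi\le-\eta\xi$ for all large $|x|$. Then (A2) holds. If the inequality holds for all $x$, there is a unique invariant probability measure, and (4) holds.*
3. *If (P) holds for all large $|x|$, then (L) holds with $V=1+\rho(|x|)^s$ for some $s\in(0,1]$.*

Since $W_{\sqrt D}\le W_D^{1/2}$, part 2 strengthens Shao's exponential ergodicity theorem in three ways. It removes (A2), it removes the square root from the metric, and it allows state-dependent rates.

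### 2.2 Optimal rates for Markovian switching

Now let $Q$ be constant, irreducible and positive recurrent, with transition function $p_t$ and invariant law $\pi$. Put $g_i(t)=\|p_t(i,\cdot)-\pi\|_{TV}\in[0,1]$. Let $K^\omega_{s,t}$ be the composition of the kernels $P^i$ along the regime path $\omega|_{[s,t]}$. For $p\ge1$, let $\mathcal W_p$ be the $L^p$-Wasserstein distance on $E$, and assume

$$\mathcal W_p(\delta_xP^i_t,\delta_yP^i_t)\le e^{\beta_it}d(x,y),\qquad m:=\sup_{\omega,\;t\le1}\mathcal W_p(\delta_oK^\omega_{0,t},\delta_o)<\infty. \tag{$\mathrm W_p$}$$

For $p=1$, the first condition follows from (A1). For diffusions, the second follows from linear growth of the coefficients, uniformly in $i$.

**Theorem C.**

1. *Let $S$ be finite or countable and $p\ge1$. Assume $(\mathrm W_p)$, and assume (U) for this $p$ and some $\eta>0$. Then there is a unique invariant probability measure $\nu$, and*

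$$g_i(t)^{1/p}\le\mathcal T_p(\delta_{(x,i)}P_t,\nu)^{1/p}\le C\Big[(1+d(x,o))e^{-\eta t/p}+\sum_{l=0}^{\lfloor t\rfloor}g_i(l)^{1/p}e^{-\eta(t-l)/p}\Big]. \tag{5}$$

2. *Let $2\le|S|<\infty$ and $p>0$. Assume $(\mathrm W_{p\vee1})$ and $\eta_p>0$. Let $k$ be the largest size of a Jordan block of $Q$ whose eigenvalue has real part $-\lambda_Q$. If $\eta_p\ne\lambda_Q$, then*

$$\mathcal T_p(\delta_{(x,i)}P_t,\nu)\le C\big[(1+d(x,o)^p)e^{-\eta_pt}+(1+t)^{k-1}e^{-\lambda_Qt}\big]. \tag{6}$$

*If $\eta_p=\lambda_Q$, the same holds with the last term multiplied by $(1+t)^{p\vee1}$.*

3. *For every $Q,\beta,p$ as in part 2, there is a system for which the reverse of (6) holds, with another constant, when $d(x,o)\ge1$ and the left side is maximized over $i$.*

Thus **$\min(\eta_p,\lambda_Q)$ is the optimal exponent**. It is strictly larger than the exponent of [BLMZ]. Shao's metric is equivalent to $\mathcal T_{1/2}$, and $\eta_{1/2}\ge\eta_1/2$ by Jensen's inequality. So in his metric the optimal exponent is at least twice the one in [S1].

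On a countable space, (5) needs no moment assumption, no bound on the rates and no uniform ergodicity. It also transfers polynomial rates from $\Lambda$ to $Z$ without loss.

### 2.3 Ideas taken from earlier work

Comparing two trajectories driven by the same symbols goes back at least to Elton [E]. The coupling of jump clocks is that of [BLMZ, CH]. Lyapunov-weighted distances come from [HM], and Step 6 below is the weak Harris argument of [HMS]. Step 4 is in the spirit of the semi-uniform ergodic theorems of [SS]. The use of small powers follows [BGM]. Theorem C combines backward iteration [DF] with maximal coupling [G].

## 3. Proof of Theorem A

### Step 1. Turning the shadow into a coupling

Start the shadow process from $(x,y,i)$, and write $z=(x,i)$. Call a Poisson atom $(t,j,u)$ with $j\ne\Lambda_{t-}$ *discordant* if exactly one of the inequalities

$$u\le q_{\Lambda_{t-}j}(X_t),\qquad u\le q_{\Lambda_{t-}j}(Y_t)$$

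holds. Let $\zeta$ be the time of the first discordant atom. Such atoms arrive with intensity

$$H_t=\sum_{j\ne\Lambda_t}|q_{\Lambda_tj}(X_t)-q_{\Lambda_tj}(Y_t)|.$$

By the compensation formula, for every stopping time $\varsigma\le\infty$,

$$\mathbb P(\zeta\le\varsigma,\ \zeta<\infty)\le\mathbb E\int_0^\varsigma H_t\,dt. \tag{7}$$

Define a process $Z'$ started from $(y,i)$ as follows. If the first $n-1$ shadow pieces contain no discordant atom, build the $n$th piece of $Z'$ from the data $(w',N)$ of the $n$th shadow piece. Otherwise use fresh randomness. Given all earlier data, each piece has the required law. So $Z'$ is a copy of the true process, and

$$Z'_t=(Y_t,\Lambda_t)\qquad\text{for }t<\zeta .$$

Let $\varepsilon=d(x,y)\in(0,1)$ and $\varsigma=T\wedge\inf\{t:d_t\ge\sqrt\varepsilon\}$. By (1), $\mathbb P(\varsigma<T)\le e^{BT}\sqrt\varepsilon$. Before $\varsigma$, (R) gives $H_t\le KV(Z_t)\varepsilon^{\alpha/2}$. Hence (7) and (L) give a constant $K_T\ge1$ such that

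$$\mathbb P(\zeta\le T)\le K_TV(z)\,d(x,y)^{\alpha/2}. \tag{8}$$

This also holds when $d(x,y)\ge1$, and when $x=y$ because then $M=0$.

For bounded Lipschitz $f$, (1) and (8) show that $P_tf(y,i)\to P_tf(x,i)$ as $y\to x$, uniformly in $t\le T$. Also $Z$ is almost surely continuous at each fixed time. Therefore $(t,z)\mapsto\delta_zP_t$ is weakly continuous.

By (L), the family $\{\delta_zP_t:z\in\mathcal K,\ t\ge0\}$ is tight for every compact $\mathcal K$. The Krylov–Bogolyubov argument gives an invariant probability measure. Every such measure satisfies $\nu(V)\le A$. To see this, let $t\to\infty$ and then $n\to\infty$ in

$$\nu(V\wedge n)\le\nu\big(n\wedge A(1+e^{-\gamma t}V)\big).$$

### Step 2. The shadow stays in the true support

**Lemma 1.** *Let $f\ge0$ be bounded and continuous, let $t>0$, and suppose $P_tf(y,j)=0$. Then, for all $x$ and $i$, the shadow process started from $(x,y,i)$ satisfies $f(Y_t,\Lambda_t)=0$ almost surely. In particular,*

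$$(Y_t,\Lambda_t)\in\operatorname{supp}\delta_{(y,j)}P_t\quad\text{almost surely}.$$

*Proof.* The function $u(s,v,k)=P_{t-s}f(v,k)$ is continuous and nonnegative. Suppose $u(s,v,k)=0$ with $s<t$. Put $e_r=\exp(-\int_0^rq_k(w_h)dh)>0$. Decomposing at the first jump gives, for $0\le r\le t-s$,

$$0=\mathbf E^k_v\Big[e_r\,u(s+r,w_r,k)+\int_0^re_h\sum_{l\ne k}q_{kl}(w_h)\,u(s+h,w_h,l)\,dh\Big].$$

All terms are nonnegative. By continuity we obtain:

- (a) $\mathbf P^k_v$-almost surely, $u(s+r,w_r,k)=0$ for all $r\in[0,t-s]$.
- (b) $q_{kl}(v)u(s,v,l)=0$ for all $l\ne k$.

Iterating (b) and using (I) gives $u(s,v,l)=0$ for every $l\in S$.

In particular $u(0,y,i)=0$. By (a), $u(s,Y_s,\Lambda_s)$ remains zero along each piece. By the consequence of (b), it remains zero across each jump before $t$. Almost surely there are finitely many such jumps and none at $t$. Hence $f(Y_t,\Lambda_t)=u(t,Y_t,\Lambda_t)=0$.

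For the last assertion, take $f=1\wedge D(\cdot,\operatorname{supp}\delta_{(y,j)}P_t)$. ∎

### Step 3. Uniqueness

Suppose $\chi(\nu_0)<0$. By monotone convergence, there are $\tau,L>0$ such that the bounded functional $F=\tau^{-1}\max(a_\tau,-L)$ has $\mathbb E_{\nu_0}F<0$. Put

$$F_s=F(\theta_s\Lambda),\qquad\phi(z)=\mathbb E_zF.$$

The function $\phi$ is bounded, and it is continuous by (8).

We claim that

$$a_t\le C+\int_0^tF_s\,ds. \tag{9}$$

This is clear for $t<\tau$. Otherwise let $n=\lfloor t/\tau\rfloor-1$. For each $u\in[0,\tau]$, subadditivity gives

$$a_t\le2B\tau+\tau\sum_{k=0}^{n-1}F_{u+k\tau}.$$

Averaging over $u$ proves (9), since $F$ is bounded and $t-n\tau<2\tau$.

By ergodic decomposition, there is an ergodic invariant measure $\nu$ with $\nu(\phi)=-2c<0$. By Birkhoff's theorem and (9), we can fix $z=(x,i)\in\operatorname{supp}\nu$ such that, $\mathbb P_z$-almost surely,

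$$\frac1t\int_0^t\delta_{Z_s}ds\Rightarrow\nu,\qquad \Gamma:=\sup_t(a_t+ct)<\infty .$$

For every $y$, the shadow process started from $(x,y,i)$ then satisfies

$$d_t\le Me^{\Gamma-ct}. \tag{10}$$

Let $\nu'$ be any ergodic invariant probability measure. We show that $\nu'=\nu$.

*First, $z\in\operatorname{supp}\nu'$.* Let $f=1\wedge D(\cdot,\operatorname{supp}\nu')$, and pick $(y,j)\in\operatorname{supp}\nu'$. The function $P_tf$ is continuous and nonnegative, and $\nu'(P_tf)=0$. So $P_tf(y,j)=0$. Lemma 1 and (10) give

$$P_tf(z)\le\mathbb E[1\wedge d_t]\to0 .$$

The time averages of $P_tf(z)$ converge to $\nu(f)$, so $\nu(f)=0$. Thus $\operatorname{supp}\nu\subset\operatorname{supp}\nu'$.

*Second, points near $z$ follow $\nu$ with positive probability.* By (L), the integral $I=\int_0^\infty V(Z_t)e^{-\alpha ct}dt$ is almost surely finite. On $\{Me^\Gamma\le1\}$, (R) and (10) give

$$\int_0^\infty H_t\,dt\le K(Me^\Gamma)^\alpha I .$$

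The law of $(\Gamma,I)$ does not depend on $y$, and $M\to0$ in probability as $y\to x$. Hence $\int_0^\infty H_tdt\to0$ in probability. Apply (7) at the time when $\int_0^tH_sds$ reaches $1/4$. For all $y$ near $x$,

$$\mathbb P(\zeta<\infty)\le\tfrac14+\mathbb P\Big(\int_0^\infty H_tdt\ge\tfrac14\Big)\le\tfrac12 .$$

On $\{\zeta=\infty\}$ we have $D(Z_t,Z'_t)\to0$. So, from every point of some neighbourhood $O$ of $z$, the occupation measures converge to $\nu$ with probability at least $1/2$.

But $\nu'(O)>0$, and from $\nu'$-almost every point the occupation measures converge to $\nu'$ almost surely. Therefore $\nu'=\nu$, and $\nu$ is the only invariant probability measure.

### Step 4. A law of large numbers, uniform on compact sets

We prove that, for every compact $\mathcal K$,

$$\sup_{z\in\mathcal K}\mathbb P_z(a_T>-cT)\to0\qquad(T\to\infty). \tag{11}$$

Put $\bar\phi=\phi+2c$ and $\bar F_s=F_s+2c$. If $z_n\in\mathcal K$ and $t_n\to\infty$, the measures $t_n^{-1}\int_0^{t_n}\delta_{z_n}P_u\,du$ are tight, and their limit points are invariant. By Step 3 they converge to $\nu$. It follows that the uniformly bounded functions

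$$\psi_T(z)=\frac1T\sup_{t\le T}\Big|\int_0^tP_u\bar\phi(z)\,du\Big|$$

tend to zero uniformly on compact sets. By tightness, $\sup_{z\in\mathcal K,\,s\ge0}P_s\psi_T(z)\to0$.

The variable $\bar F_s$ is determined by the path up to time $s+\tau$. The Markov property at that time gives

$$\Big|\mathbb E_z\Big[\bar F_s\int_s^T\bar F_u\,du\Big]\Big|\le C\tau+CT\,P_{s+\tau}\psi_T(z).$$

Integrating over $s\in[0,T]$ shows that $\mathbb E_z\big(T^{-1}\int_0^T\bar F_sds\big)^2\to0$ uniformly on $\mathcal K$. Together with (9), this proves (11).

### Step 5. A contracting cost

Choose constants in the following order.

1. Choose $b>0$ with $16A^2e^{-bc}\le1/16$.
2. Choose $R\ge1$ with $18A^2e^{bB}R^{-2}\le1/16$.
3. Choose $T$ so large that $e^{-\gamma T}\le1/R$, that $p:=b/(4T)\le\alpha/8$, and that
$$G(z):=\mathbb E_ze^{ba_T/T}\le2e^{-bc}\quad\text{on }\{V\le R\}.$$
4. Put $\delta=1/(4K_T)$.

The third choice is possible by (11), because $G(z)\le e^{-bc}+e^{bB}\mathbb P_z(a_T>-cT)$. Also $G\le e^{bB}$ everywhere. This bound does not depend on $T$, which is why $R$ can be fixed first.

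Let $U(z,z')=V(z)+V(z')$. Define the continuous cost

$$\ell_0(z,z')=\begin{cases}1\wedge\big(\delta^{-1}d(x,y)^pU(z,z')^{1/2}\big),&i=j,\\ 1,&i\ne j.\end{cases}$$

We claim that

$$\ell_0(z,z')<1\quad\Longrightarrow\quad W_{\ell_0}(\delta_zP_T,\delta_{z'}P_T)\le\tfrac34\,\ell_0(z,z'). \tag{12}$$

Use the coupling of Step 1. A probability is at most its $(2p/\alpha)$-th power, so (8) gives

$$\mathbb P(\zeta\le T)\le K_TV(z)^{2p/\alpha}d(x,y)^p\le\tfrac14\ell_0(z,z').$$

Since $4p\le1/2$, integrating (1) gives

$$\mathbb EM^{4p}\le \frac{d(x,y)^{4p}}{1-4p}\le2d(x,y)^{4p}.$$

By Hölder's inequality and (L),

$$\mathbb E[\ell_0(Z_T,Z'_T);\zeta>T]\le\delta^{-1}(\mathbb EM^{4p})^{1/4}\,G(z)^{1/4}\,\big(\mathbb EU(Z_T,Z_T')\big)^{1/2}\le\kappa\,\ell_0(z,z'),$$

where

$$\kappa^4=2A^2G(z)\big(e^{-\gamma T}+2/U(z,z')\big)^2 .$$

If $V(z)\le R$, then $\kappa^4\le16A^2e^{-bc}$. If $V(z)>R$, then $\kappa^4\le18A^2e^{bB}R^{-2}$. In both cases $\kappa\le1/2$, which proves (12).

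### Step 6. Global contraction

Let $h_n(z,z')=W_{\ell_0}(\delta_zP_{nT},\delta_{z'}P_{nT})$. By (12), $h_1\le\ell_0$ everywhere. Convexity then gives $h_{n+1}\le h_n$. Let $\bar h_n\ge h_n$ be the cost of the independent coupling. It is continuous in $(z,z')$.

Fix $z=(x,i)$ and $z'=(y,j)$, and start the shadow process from $(x,y,i)$. By (1) and (11), $d_{nT}\to0$ in probability. The laws of $Z_{nT}$ are tight, and $\ell_0$ is continuous and vanishes on the diagonal. So, for large $n$, with positive probability

$$\ell_0\big(Z_{nT},(Y_{nT},\Lambda_{nT})\big)<1 .$$

Almost surely, the first argument lies in $\operatorname{supp}\delta_zP_{nT}$. By Lemma 1, the second lies in $\operatorname{supp}\delta_{z'}P_{nT}$. Hence $\bar h_n(z,z')<1$.

Now use the continuity of $\bar h_n$, the monotonicity of $h_n$ and a finite cover of the compact set $\{U\le8A\}$. We obtain $n\geq1$ and $\varepsilon_0>0$ such that

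$$h_n\le1-\varepsilon_0\ \text{ on }\{U\le8A\},\qquad Ae^{-\gamma nT}\le\tfrac14 .$$

Put $P=P_{nT}$ and $\ell_1=\sqrt{\ell_0(1+\varepsilon U)}$. By Cauchy–Schwarz and (L),

$$W_{\ell_1}(\delta_zP,\delta_{z'}P)^2\le h_n\cdot\big(1+\varepsilon U/4+2A\varepsilon\big).$$

The right side is at most $\ell_1(z,z')^2$ times

$$\begin{cases}\tfrac34(1+2A\varepsilon),&\ell_0<1,\\ (1-\varepsilon_0)(1+2A\varepsilon),&\ell_0=1,\ U\le8A,\\ (1+4A\varepsilon)/(1+8A\varepsilon),&\ell_0=1,\ U>8A.\end{cases}$$

For small $\varepsilon>0$, all three numbers are below one. By convexity, there is $\vartheta<1$ with $W_{\ell_1}(\mu P,\mu'P)\le\vartheta W_{\ell_1}(\mu,\mu')$ for all $\mu,\mu'$.

Moreover $W_{\ell_1}(\delta_zP_u,\nu)\le CV(z)^{1/2}$ for all $u\ge0$, and $1\wedge D\le\ell_0\le\ell_1$. Iterating the contraction proves (2).

To prove (3), take an optimal coupling in (2). Its cost $\epsilon_t$ is at most $\min(1,CV(z)^{1/2}e^{-\lambda t})$. By (L) and $\nu(V)\le A$,

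$$\mathbb E(1\vee D)^s\le C(1+e^{-\gamma t}V(z)).$$

Write $D=(1\vee D)(1\wedge D)$ and put $v=\min(r,\,1-r/s,\,r/s)$. Hölder's and Jensen's inequalities give

$$\mathbb ED^r\le C(1+e^{-\gamma t}V(z))^{r/s}\epsilon_t^{\,v}\le C\epsilon_t^{\,v}+Ce^{-\gamma rt/s}V(z)^{r/s}.$$

Since $1_{i\ne j}+d^r\le2D^r$, this proves (3). ∎

## 4. Proof of Theorem B

Concavity gives $|x-y|\le\rho^{-1}(1)\,d(x,y)$ when $d(x,y)\le1$. So (R) holds for every Lyapunov function.

Put $V=1+\rho(|x|)$. Concavity also gives

$$V(x')\le CV(x)\Big(1+\frac{|x'|}{1+|x|}\Big).$$

The usual second moment estimate under linear growth therefore yields

$$P_tV^s\le C_TV^s\qquad(t\le T,\ 0<s\le2). \tag{13}$$

By iteration, (L) for $V^s$ follows once $P_TV^s\le\frac12V^s+C$ holds for one $T>0$.

**Part 1.** Assume (A2). Choose $T$ so that $P_TV\le V/4$ outside a compact set. There, by Hölder's inequality and (13),

$$P_TV^{1+\varepsilon}\le(P_TV)^{1-\varepsilon}(P_TV^2)^\varepsilon\le4^{\varepsilon-1}C_T^\varepsilon V^{1+\varepsilon}\le\tfrac12V^{1+\varepsilon}$$

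for small $\varepsilon>0$. On the compact set, $P_TV^{1+\varepsilon}$ is bounded. So $V^{1+\varepsilon}$ satisfies (L). Now (3), with $s=1+\varepsilon$ and $r=1$, is exactly (4).

Conversely, (4) at $t=0$ gives $\nu(V)<\infty$. Since $V$ is 1-Lipschitz for $D$, (4) gives $P_tV\le\nu(V)+Ce^{-\lambda t}V$. This is (A2).

**Part 2.** Suppose the inequality holds for $|x|\ge R_0$. Start the shadow process from $(x,0,i)$, and let $\varsigma=\inf\{t:|X_t|\le R_0\}$. Consider

$$e^{-\int_0^t\beta_{\Lambda_s}ds}\,d_t\qquad\text{and}\qquad e^{\eta t+\int_0^t\beta_{\Lambda_s}ds}\,\xi_{\Lambda_t}.$$

Stopped at $\varsigma$, both are nonnegative supermartingales. The first is continuous and the second has finite variation, so their covariation vanishes. Their stopped product is thus a nonnegative local supermartingale, hence a supermartingale. This gives

$$\mathbb E[d_T;\varsigma>T]\le\frac{\max\xi}{\min\xi}\,e^{-\eta T}\rho(|x|).$$

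The strong Markov property and (13) give $\mathbb E[V(X_T);\varsigma\le T]\le C_T$.

It remains to bound $Y_T$ independently of $x$. Linear growth gives

$$\mathbf E^j_y\sup_{t\le T}(1+|w_t|)^2\le C_T(1+|y|)^2.$$

If $J_n$ is the $n$th jump time, induction over the pieces gives $\mathbb E(1+|Y_{T\wedge J_n}|)^2\le C_T^n$. The number $N_T$ of jumps up to time $T$ is dominated by a fixed Poisson variable. Hence

$$\mathbb E(1+|Y_T|)\le\sum_{n\ge0}C_T^{(n+1)/2}\,\mathbb P(N_T=n)^{1/2}$$

is bounded uniformly in $x$. The same is then true of $\mathbb EV(Y_T)$.

Since $V(X_T)\le d_T+V(Y_T)$, we obtain

$$P_TV\le\frac{\max\xi}{\min\xi}\,e^{-\eta T}V+C_T .$$

Taking $T$ large proves (A2).

Now suppose the inequality holds for all $x$. Since $\log r\le r-1$, (P) holds with $u=\log\xi$ and $c=\eta$. The process $u_{\Lambda_t}-\int_0^t(Q(X_s)u)_{\Lambda_s}ds$ is a martingale, so $\int(Q(x)u)_i\,d\nu=0$ for every invariant $\nu$. Thus $\nu(\beta)\le-\eta$. Theorem A and part 1 finish the proof.

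**Part 3.** For $s\in(0,1]$, Jensen's inequality shows that (A1) holds for $(\rho^s,s\beta)$. With $\xi=1+su$ and $|x|$ large,

$$\big((Q(x)+s\operatorname{diag}\beta)\xi\big)_i\le-cs+s^2\beta_iu_i .$$

For small $s$, part 2 therefore applies to $\rho^s$. ∎

## 5. Proof of Theorem C

**Part 1.** The quantity $\mathbb W=\mathcal T_p^{1/p}$ is the $L^p$-Wasserstein distance for the complete metric $(1_{i\ne j}+d^p)^{1/p}$. Given $\Lambda$, the law of $X_t$ is $\delta_xK^\Lambda_{0,t}$. By $(\mathrm W_p)$,

$$\mathcal W_p(\mu K^\omega_{s,t},\mu'K^\omega_{s,t})\le e^{\int_s^t\beta_{\omega_u}du}\,\mathcal W_p(\mu,\mu'). \tag{14}$$

Using the same regime path for both processes, (14) and (U) give

$$\mathbb W(\delta_{(x,i)}P_t,\delta_{(y,i)}P_t)\le Ce^{-\eta t/p}d(x,y). \tag{15}$$

In particular, $P_t$ is Feller.

Let $\mu_t=(\delta_o\otimes\pi)P_t$. For $s\le1$, compare $\delta_oK^\Lambda_{0,t+s}$ with $\delta_oK^\Lambda_{s,t+s}$ along a stationary regime path. By (14) and (U),

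$$\mathbb W(\mu_{t+s},\mu_t)\le Cme^{-\eta t/p}.$$

By completeness, $\mu_t$ converges to some $\nu$, and

$$\mathbb W(\mu_t,\nu)\le Ce^{-\eta t/p}. \tag{16}$$

The Feller property shows that $\nu$ is invariant.

It remains to compare $\delta_{(o,i)}P_t$ with $\mu_t$. We use the maximal coupling theorem [G]:

> Two random sequences in a Polish space can be coupled so that they agree from a time $\tau\in\mathbb N_0\cup\{\infty\}$ onward, where for every $l$, $\mathbb P(\tau>l)$ equals the total variation distance between the laws of the sequences shifted by $l$.

Apply it to the unit-length segments of a chain $\Lambda$ started from $i$ and a stationary chain $\Lambda'$. Then $\Lambda_s=\Lambda'_s$ for $s\ge\tau$, and $\mathbb P(\tau>l)=g_i(l)$.

This coupling need not be Markovian, but maximality supplies the property we need. Write $\mathsf P_\mu$ for the path measure of the chain with initial measure $\mu$. The measure

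$$\mathbb P(\theta_l\Lambda\in\cdot\,,\ \tau\le l)=\mathbb P(\theta_l\Lambda'\in\cdot\,,\ \tau\le l)$$

is dominated by both $\mathsf P_{p_l(i,\cdot)}$ and $\mathsf P_\pi$. It is therefore dominated by their minimum, $\mathsf P_{p_l(i,\cdot)\wedge\pi}$. Both measures have mass $1-g_i(l)$, so they are equal. Subtracting,

$$\mathbb P(\theta_l\Lambda\in\cdot\,,\tau>l)=\mathsf P_{(p_l(i,\cdot)-\pi)^+},\qquad \mathbb P(\theta_l\Lambda'\in\cdot\,,\tau>l)=\mathsf P_{(\pi-p_l(i,\cdot))^+}. \tag{17}$$

Fix $t$, and put

$$n=\lfloor t\rfloor,\qquad t_l=l\wedge t,\qquad \mu_l^\omega=\delta_oK^\omega_{t_l,t},\qquad e_l(\omega)=\exp\int_{t_{l+1}}^t\beta_{\omega_u}du .$$

By (14), $\mathcal W_p(\mu^\omega_l,\mu^\omega_{l+1})\le m\,e_l(\omega)$ for $l\le n$. Also $\mu_l^\Lambda=\mu_l^{\Lambda'}$ at $l=\tau\wedge(n+1)$. The triangle inequality gives

$$\mathcal W_p(\mu_0^\Lambda,\mu_0^{\Lambda'})\le m\sum_{l=0}^n1_{\tau>l}\big(e_l(\Lambda)+e_l(\Lambda')\big).$$

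Since $e_l(\omega)$ depends only on $\theta_l\omega$, (17) and (U) give

$$\mathbb E[1_{\tau>l}\,e_l(\Lambda)^p]+\mathbb E[1_{\tau>l}\,e_l(\Lambda')^p]\le Cg_i(l)e^{-\eta(t-l)} .$$

Finally, $\mathbb P(\Lambda_t\ne\Lambda'_t)\le g_i(n)$. By convexity and Minkowski's inequality,

$$\mathbb W(\delta_{(o,i)}P_t,\mu_t)\le C\sum_{l=0}^ng_i(l)^{1/p}e^{-\eta(t-l)/p}.$$

With (15) and (16), this is the upper bound in (5). The lower bound follows by projecting onto $S$. Since $g_i(l)\to0$, every $\delta_zP_t$ converges to $\nu$, so $\nu$ is unique.

**Part 2.** The Feynman–Kac formula and the Perron–Frobenius theorem give the first estimate below. The Jordan form of $Q$ gives the second.

$$\mathbb E_ie^{p\int_0^t\beta_{\Lambda_s}ds}\asymp e^{-\eta_pt},\qquad\max_ig_i(t)\asymp(1+t)^{k-1}e^{-\lambda_Qt}. \tag{18}$$

For $p\ge1$, apply (5) with $\eta=\eta_p$. The $p$th power of the sum is at most a constant times

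$$\begin{cases}e^{-\eta_pt},&\eta_p<\lambda_Q,\\ (1+t)^{k-1}e^{-\lambda_Qt},&\eta_p>\lambda_Q,\\ (1+t)^{k-1+p}e^{-\lambda_Qt},&\eta_p=\lambda_Q.\end{cases}$$

For $p<1$, Jensen's inequality shows that $(\mathrm W_1)$ holds for the metric $d^p$ with constants $p\beta_i$. Apply the case of exponent one to that metric.

**Part 3.** Take $E=\mathbb R$, $o=0$ and $\dot X=\beta_\Lambda X$. Then $\nu=\delta_0\otimes\pi$, and

$$\mathcal T_p(\delta_{(x,i)}P_t,\nu)=g_i(t)+|x|^p\,\mathbb E_ie^{p\int_0^t\beta_{\Lambda_s}ds}.$$

The claim follows from (18). ∎

An extra factor can be necessary when $\eta_p=\lambda_Q$. Let $\Lambda\in\{\pm1\}$ flip at rate one, and let $\dot X=-2X+\Lambda$. Then $\eta_1=\lambda_Q=2$ and $k=1$. The stationary mean of $X$ is zero, so

$$\mathcal T_1(\delta_{(0,1)}P_t,\nu)\ge\mathbb E_{(0,1)}X_t=te^{-2t}.$$

## 6. Examples

### Example 1. An exact threshold beyond (P) and (U)

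On $\mathbb R\times\{1,2\}$ with $\rho(r)=r$, take $\sigma=0$ and

$$b(x,1)=-x+2\tanh x,\qquad b(x,2)=-x .$$

Let $q_{12},q_{21}$ be any positive, bounded Lipschitz functions. Then (A1) holds with $\beta=(1,-1)$. Also (A2) holds, because $|X_t|\le e^{-t}|x|+2$. There is an invariant measure $\nu$ on $\{0\}\times S$, and

$$\nu(\beta)=\frac{q_{21}(0)-q_{12}(0)}{q_{21}(0)+q_{12}(0)} .$$

**The estimate (4) holds if and only if $q_{12}(0)>q_{21}(0)$.**

Sufficiency is Theorem B. For necessity, start from $X_0=1$. Since $\tanh x/x\ge1-x$ for $x>0$,

$$\log X_t\ge\int_0^t(\beta_{\Lambda_s}-2X_s)\,ds .$$

Under (4), this gives $\mathbb E\log X_t\ge t\nu(\beta)-C$. On the other hand, $\mathbb E\log X_t\le\log\mathbb EX_t\le C-\lambda t$. Hence $\nu(\beta)<0$.

Now choose rates with $q_{12}(0)>q_{21}(0)$, but with $q_{12}=1$ and $q_{21}=2$ on $\{|x|\ge1\}$. From $x\ge e^t$, the process stays in that region up to time $t$. Give $\Lambda_0$ the law $(2/3,1/3)$. Jensen's inequality then shows that

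$$\sup_z\mathbb E_ze^{p\int_0^t\beta_{\Lambda_s}ds}\ge e^{pt/3}\qquad\text{for every }p>0 .$$

So (U) and (P) both fail, while Theorem B applies.

### Example 2. Verifying the criterion without knowing the invariant measure

In the diffusion setting with $\rho(r)=r$, consider

$$\dot X=\beta_\Lambda X+c_\Lambda\quad\text{in }\mathbb R^n,$$

where $\langle c_i,e\rangle>0$ for some vector $e$ and all $i$. Suppose $Q(x)\to Q_\infty$ as $|x|\to\infty$, where $Q_\infty$ is irreducible and its invariant law satisfies $\pi_\infty(\beta)<0$. No quantitative condition is placed on the rates in bounded regions.

Solving $Q_\infty u+\beta=\pi_\infty(\beta)\mathbf 1$ gives (P) for large $|x|$. By Theorem B(3), (L) holds with $V=1+|x|^s$ for some $s>0$.

Let $R_t=\langle X_t,e\rangle$, and start with $R_0=1$. Then $R_t>0$, and

$$\mathbb E\int_0^t\beta_{\Lambda_v}dv=\mathbb E\log R_t-\int_0^t\mathbb E\frac{\langle c_{\Lambda_v},e\rangle}{R_v}\,dv .$$

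By (L), the first term on the right is bounded above, and the last integrand is bounded below by a positive constant. Hence any Krylov–Bogolyubov limit has $\nu(\beta)<0$. Theorem A gives uniqueness and exponential convergence in $\mathcal T_r$, $r<s$, from every point.

If some $\beta_i$ is positive, the invariant law of $Q(x)$ may give $\beta$ a positive mean on an arbitrarily large ball, which rules out (P). If the $c_i$ do not span $\mathbb R^n$, then $\nu$ is carried by their span, which is never reached from outside. Convergence in total variation then fails.

## References

[BGM] J.-B. Bardet, H. Guérin, F. Malrieu, Long time behavior of diffusions with Markov switching, *ALEA* 7 (2010), 151–170.

[BLMZ] M. Benaïm, S. Le Borgne, F. Malrieu, P.-A. Zitt, Quantitative ergodicity for some switched dynamical systems, *Electron. Commun. Probab.* 17 (2012), no. 56.

[C] Y. Cheng, Minorization and exponential ergodicity for degenerate diffusions with countable switching, arXiv:2610.27680.

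[CH] B. Cloez, M. Hairer, Exponential ergodicity for Markov processes with random switching, *Bernoulli* 21 (2015), 505–536.

[DF] P. Diaconis, D. Freedman, Iterated random functions, *SIAM Review* 41 (1999).

[E] J. Elton, An ergodic theorem for iterated maps, *Ergodic Theory Dynam. Systems* 7 (1987).

[G] S. Goldstein, Maximal coupling, *Z. Wahrsch. Verw. Gebiete* 46 (1979). See also H. Thorisson, *Coupling, Stationarity, and Regeneration*, Springer, 2000, Chapter 4.

[HM] M. Hairer, J. Mattingly, Spectral gaps in Wasserstein distances and the 2D stochastic Navier–Stokes equations, *Ann. Probab.* 36 (2008).

[HMS] M. Hairer, J. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, *Probab. Theory Related Fields* 149 (2011).

[LS] P. Lazić, N. Sandrić, On subgeometric ergodicity of regime-switching diffusion processes, arXiv:2204.04246.

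[LiS] J. Li, J. Shao, Invariant probability measures for path-dependent regime-switching processes, arXiv:2610.41515.

[MT] A. Majda, X. Tong, Geometric ergodicity for piecewise contracting processes with applications for tropical stochastic lattice models, *Comm. Pure Appl. Math.* 69 (2016).

[S1] J. Shao, Ergodicity of regime-switching diffusions in Wasserstein distances, *Stochastic Process. Appl.* 125 (2015); arXiv:1403.0291.

[S2] J. Shao, Invariant measures and Euler–Maruyama's approximations of state-dependent regime-switching diffusions, arXiv:1710.09168.

[S3] J. Shao, Comparison theorem and stability under perturbation of transition rate matrices for regime-switching processes, arXiv:2211.16167.

[SS] R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems, *Nonlinearity* 13 (2000).

[TM] X. Tong, A. Majda, Moment bounds and geometric ergodicity of diffusions with random switching and unbounded transition rates, *Res. Math. Sci.* 3 (2016).

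[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[ZZ] Y. Zhu, Y. Zhang, Mode-weighted transport certificates for state-dependent reflected switching diffusions, arXiv:2608.01992.
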